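\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\cF}{\mathcal{F}}

\title[Triangle covers and Tur\'an's problem at the threshold]{The Triangle Covering Number of Random Graphs and Tur\'an's Problem at the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The triangle covering number $\tau(G)$, one of the two parameters in Tuza's conjecture, is the least number of edges whose deletion makes $G$ triangle-free. The proofs of the conjecture for the random graph $G(n,m)$ rest on upper bounds for $\tau$ when $m$ has order $n^{3/2}$. We determine $\tau(G(n,m))$ asymptotically for all $m\ge Cn^{3/2}$, where $C$ is an absolute constant. More generally, let $H$ be a clique, an odd cycle, or any other strictly $2$-balanced, edge-critical, nonbipartite graph. For every sufficiently large constant $c$ we find the exact limiting density of the largest $H$-free subgraph of $G(n,cn^{-1/m_2(H)})$. The theorems of Conlon and Gowers and of Schacht give this density only in the limit $c\to\infty$. We construct a nearly optimal subgraph by running warning propagation from a cut, and prove by an expansion argument that nothing does better.
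\end{abstract}

\maketitle

\section{Introduction}

The size of the largest triangle-free subgraph of a random graph has been studied for forty years. Let $\ex(G,H)$ be the largest number of edges in an $H$-free subgraph of $G$. We identify graphs with their edge sets, so the \emph{triangle covering number} is $\tau(G)=|G|-\ex(G,K_3)$. A maximum cut shows that $\tau(G)\le |G|/2$. Frankl and R\"odl~\cite{FR} (see also \cite[Theorem 8.14]{JLR}) proved that with high probability (w.h.p.) $\tau(G(n,m))\ge(1/2-\varepsilon)m$ once $m\ge C(\varepsilon)n^{3/2}$. Following work of Babai, Simonovits and Spencer~\cite{BSS}, DeMarco and Kahn~\cite{DK} showed that a maximum cut is exactly optimal when $m\ge Cn^{3/2}\sqrt{\log n}$.

When $m$ is a constant multiple of $n^{3/2}$, a cut is no longer asymptotically optimal. This is also the difficult range for Tuza's conjecture~\cite{Tuza} that $\tau(G)\le2\nu(G)$, where $\nu(G)$ is the largest number of edge-disjoint triangles in $G$. Bennett, Dudek and Zerbib~\cite{BDZ} verified the conjecture for $G(n,m)$ outside a bounded interval of values of $m/n^{3/2}$. Bennett, Cushman and Dudek~\cite{BCD}, and independently Kahn and Park~\cite{KP}, dealt with that interval. In~\cite{BCD} the cover is the better of those given by a cut and by the triangle-free process. Kahn and Park improve a random cut locally. With $d=4m^2/n^3$, which is asymptotically the expected number of triangles on an edge, they obtain
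\begin{equation}\label{eq:KP}
\tau(G(n,m))\le \tfrac12\Big(1-\exp\big(-\tfrac d2(1+e^{-d})\big)+o(1)\Big)m,
\end{equation}
and they guess that this is slightly improvable but close to the truth. To our knowledge, the true constant was not known for any large fixed $d$. Our first result gives it.

\begin{theorem}\label{thm:tri}
There is an absolute constant $d_0$ with the following property. Let $d=4m^2/n^3\ge d_0$, and let $(a,b)$ be the solution of
\[
a=e^{-d(a^2+b^2)/2},\qquad b=e^{-dab}
\]
obtained by iterating these equations from $(0,1)$. Then w.h.p.
\[
\tau(G(n,m))=(\varphi(d)+o(1))\,m,\qquad\text{where}\quad \varphi(d)=1-\frac{a+b}{2}-\frac d6\,(a^3+3ab^2).
\]
Moreover, $\varphi(d)=\frac12-\frac12e^{-d/2}-\frac14d^2e^{-d}+O(d^4e^{-3d/2})$.
\end{theorem}

Thus \eqref{eq:KP} has the correct first two terms, and it exceeds the truth by about $\frac14d^2e^{-d}m$.

Theorem~\ref{thm:tri} is one case of a result on Tur\'an's problem in random graphs. Let $H$ have $v$ vertices, $h$ edges and chromatic number $r+1\ge3$, and put $m_2=(h-1)/(v-2)$. We call $H$ \emph{strictly $2$-balanced} if $e(J)-1<m_2(v(J)-2)$ for every proper subgraph $J$ with $v(J)\ge3$. We call it \emph{edge-critical} if deleting some edge lowers its chromatic number. Cliques and odd cycles have both properties. The expected number of copies of $H$ through a given edge of $G(n,p)$ is asymptotic to
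\begin{equation}\label{eq:d}
d=\frac{2h}{\aut(H)}\,n^{v-2}p^{h-1},
\end{equation}
so $d$ is constant exactly when $p$ is a constant multiple of $n^{-1/m_2}$.

Conlon and Gowers~\cite{CG} and Schacht~\cite{Schacht} proved that the largest $H$-free subgraph contains a $1-1/r+o(1)$ fraction of the edges when $d\to\infty$. For the graphs above, it is exactly $r$-partite when $d$ is a large multiple of $\log n$, by DeMarco and Kahn~\cite{DK,DK2} and Hoshen and Samotij~\cite{HS}. We find the fraction when $d$ is fixed. Define
\[
P(a,b)=r^{-v}\sum_{\chi:V(H)\to[r]}a^{k(\chi)}b^{h-k(\chi)},\qquad \beta=\frac rh\,\partial_aP(0,1),
\]
where $k(\chi)$ counts the monochromatic edges. Edge-criticality says that $\beta>0$. For example, $\beta=r!/r^r$ for $K_{r+1}$.

\begin{theorem}\label{thm:main}
Let $H$ be strictly $2$-balanced and edge-critical, with $\chi(H)=r+1\ge3$. There is $d_0=d_0(H)$ such that the following holds for every fixed $d\ge d_0$. Iterating the equations
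\begin{equation}\label{eq:fp}
a=\exp\Big(-\frac{rd}{h}\,\partial_aP(a,b)\Big),\qquad b=\exp\Big(-\frac{rd}{(r-1)h}\,\partial_bP(a,b)\Big)
\end{equation}
from $(0,1)$ converges to a solution $(a,b)$. If $p$ is given by \eqref{eq:d}, then w.h.p.
\[
\ex(G(n,p),H)=(\pi_H(d)+o(1))\binom n2p,
\]
where
\[
\pi_H(d)=\frac{a+(r-1)b}{r}+\frac{h-1}{h}\,d\,P(a,b)=1-\frac1r+\frac{e^{-\beta d}}r+O(d^2e^{-2\beta d}).
\]
\end{theorem}

The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. The main difficulty is in the upper bound. Stability places a maximum $H$-free subgraph within $\varepsilon n^2p$ edges of an $r$-partite graph, but $\varepsilon$ is fixed once $d$ is, and this error is far larger than the gain we want to measure. We must rule out improvements at every smaller linear scale.

Several ingredients come from earlier work. Kahn and Park~\cite{KP} compare triangles with a branching process. Our messages are those underlying the leaf removal algorithm of Karp and Sipser~\cite{KS}. The idea of isolating a rigid core whose complement consists of small trees comes from planted problems~\cite{AK,FMV}. Vertices with many neighbors in every part are treated separately, as in~\cite{BSS,DK}. Lemma~\ref{lem:union} counts sequences of disjoint extensions, as in~\cite{ET,Warnke}.

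\section{Finding an $H$-free subgraph through warning propagation}\label{sec:lower}

Throughout, $H$ is as in Theorem~\ref{thm:main}, $d$ is fixed and large in terms of $H$, and
\[
G=G(n,p),\qquad m=\binom n2p,\qquad \mu=np.
\]
A \emph{copy} is a copy of $H$. Named constants do not depend on $d$, but terms $o(\cdot)$ and $O(\cdot)$ as $n\to\infty$ may.

\subsection{Outline of the algorithm}

Fix a partition $\Pi=(V_1,\dots,V_r)$ of the vertices and label each vertex by its part. An edge is \emph{inside} if its ends have the same label, and \emph{crossing} otherwise. Every copy has an inside edge, and we call a copy \emph{critical} if it has exactly one.

The crossing edges form an $H$-free graph. It can be improved by adding inside edges that lie in no critical copy, by trading one crossing edge for two inside edges, and so on. We organize these trades with messages $\eta_t(e,T)\in\{0,1\}$, defined for each edge $e$ of each copy $T$ in $G$. The value $1$ means that, apart from $T$, nothing prevents us from keeping $e$.
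\begin{itemize}
\item Initially $\eta_0(e,T)=1$ if $e$ is crossing, and $\eta_0(e,T)=0$ if $e$ is inside.
\item The copy $T$ \emph{warns} $e\in T$ at time $t$ if $\eta_t(f,T)=1$ for all $f\in T\setminus\{e\}$.
\item We set $\eta_{t+1}(e,T)=1$ exactly when no copy other than $T$ warns $e$ at time $t$.
\end{itemize}
Let $\val_t(e)$ equal $1$, $(h-1)/h$ or $0$ according as $e$ receives zero, one or several warnings at time $t$. We will see that for large $t$ there is an $H$-free subgraph with about $\sum_e\val_t(e)$ edges.

To predict this sum, let $\alpha=(\alpha_1,\dots,\alpha_r)$ be the proportions of the parts. A \emph{random extension} of a labeled edge $xy$ is formed by identifying $xy$ with a uniformly random oriented edge of $H$, and giving the other $v-2$ vertices independent labels with distribution $\alpha$. For a symmetric array $q=(q_{ij})$, give an edge labeled $ij$ the weight $q_{ij}$. Let $\Lambda_{ij}(q)$ be $d$ times the expected product of the weights of the $h-1$ new edges in a random extension of an edge labeled $ij$. Put
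\begin{equation}\label{eq:iter}
q^{(0)}_{ij}=\mathbf 1_{\{i\ne j\}},\qquad q^{(t+1)}_{ij}=\exp\big(-\Lambda_{ij}(q^{(t)})\big).
\end{equation}
Also let $\beta_i(\alpha)$ be the probability that a random extension of an edge labeled $ii$ is critical. At $\alpha^*=(1/r,\dots,1/r)$ we have $\beta_i=\beta$, and \eqref{eq:iter} reduces to \eqref{eq:fp} with $q_{ii}=a$ and $q_{ij}=b$ for $i\ne j$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:calc}
There is $\varepsilon_0\in(0,1/(2r))$ such that the following holds for large $d$. If $|\alpha_i-1/r|\le\varepsilon_0$ for all $i$, then $\beta_i(\alpha)\ge0.9\beta$, the iteration \eqref{eq:iter} converges to some $q$, and
\[
X(\alpha):=\sum_{i,j}\alpha_i\alpha_j\,q_{ij}\Big(1+\frac{h-1}{h}\Lambda_{ij}(q)\Big)
\]
satisfies $X(\alpha)\le X(\alpha^*)=\pi_H(d)$.
\end{lemma}

We call a partition \emph{balanced} if its proportions are as in the lemma. Until Section~\ref{sec:proof}, $\Pi$ denotes a deterministic sequence of balanced partitions whose proportions converge to $\alpha$.

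\subsection{Preliminaries}

Since $H$ contains a cycle, $m_2>1$. Hence $\mu$ and $m/n$ grow like a power of $n$. Strict balance implies that $H$ has minimum degree at least $2$, and that for some $c_H>0$,
\begin{equation}\label{eq:strict}
n^{v-v(J)}p^{h-e(J)}=O(n^{-c_H})\quad\text{for every proper subgraph $J\subset H$ with $v(J)\ge3$.}
\end{equation}

Suppose that a function $\Phi$ of graphs changes by at most $L$ when an edge is added. Its edge-exposure martingale has increments at most $L$ and total conditional variance at most $L^2m$. Freedman's inequality~\cite{Freedman} therefore gives
\begin{equation}\label{eq:conc}
\P\big(|\Phi(G)-\E\Phi(G)|\ge x\big)\le2\exp\Big(-\frac{x^2}{2(L^2m+Lx)}\Big).
\end{equation}

The \emph{incidence graph} joins each edge to the copies containing it. Paths and components refer to this graph, and the length of a path is its number of copies. The \emph{$\rho$-neighborhood} of an edge consists of the copies on paths of length at most $\rho$ from it, with their labels.

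The \emph{random $H$-tree} starts from a labeled root edge. Each edge independently gives birth to a Poisson number, with mean $d$, of random extensions on new vertices. The edge is the \emph{base} of these copies, and their new edges form the next generation.

\begin{lemma}\label{lem:local}
Fix $\rho$ and a pair $xy$ with labels $i,j$. Conditioned on $xy\in G$, the $\rho$-neighborhood of $xy$ converges in total variation to that of the root of the random $H$-tree with root labels $i,j$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a possible $\rho$-neighborhood in the tree, and let $\ell$ be the number of its edges in generations below $\rho$.

First we check that $\Gamma$ contains no copies except those used to build it. Let $T'\subset\Gamma$ be a copy. Build $\Gamma$ one copy at a time, let $T$ be the last one that contributes a new vertex to $T'$, and let $W$ be the set of vertices it contributes. By strict balance, applied to $T$ and to $T'-W$, at most $m_2|W|$ edges of $T'$ meet $W$, and at most $1+m_2(v-|W|-2)$ do not. These bounds add up to $h$, so the first is attained. This forces $T'$ to contain every edge of $T$ other than its base, and hence $T'=T$.

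Now place $\Gamma$ in $K_n$ with root $xy$, respecting labels, and condition on $\Gamma\subset G$. Each of the $\ell$ edges lies in an expected $d+o(1)$ copies that meet $\Gamma$ in only two vertices. By \eqref{eq:strict}, further copies meeting $\Gamma$ in at least three vertices contribute $o(1)$. By Harris's inequality, with probability at least $e^{-\ell d}-o(1)$ none of these copies is present, and then $\Gamma$ is the $\rho$-neighborhood of $xy$.

By \eqref{eq:d}, the expected number of placements of $\Gamma$ contained in $G$ tends to the product of the Poisson intensities of its copies, divided by its number of symmetries. Multiplying by $e^{-\ell d}$ gives exactly the probability of $\Gamma$ in the tree. Thus the limit inferior of the probability of each outcome is at least its probability in the tree. The latter probabilities sum to $1$, so the lemma follows.
\end{proof}

\subsection{Tracking the warnings}

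In the random $H$-tree, the message from an edge to its parent copy depends only on the descendants of that edge. By induction, it equals $1$ at time $t$ with probability $q^{(t)}_{ij}$, where $ij$ is the label of the edge. The number of warnings at the root is Poisson with mean $\Lambda_{ij}(q^{(t)})$. Consequently,
\begin{equation}\label{eq:val}
\E\val_t(\text{root})\longrightarrow q_{ij}\Big(1+\frac{h-1}h\Lambda_{ij}(q)\Big)\qquad\text{as }t\to\infty.
\end{equation}
The next lemma explains the definition of $\val_t$.

\begin{lemma}\label{lem:tree}
Let a component of the incidence graph be a finite tree in which every path has length at most $t-1$. Then the largest $H$-free subset of its edges has size $\sum_e\val_t(e)$, where the sum is over the component.
\end{lemma}

\begin{proof}
By induction from the leaves, the messages no longer change from time $t$ on, whatever their initial values. Root the component at an edge. Let $A(e)$ be the optimum in the subtree consisting of $e$ and its descendants, and let $A^-(e)$ be the optimum there among sets avoiding $e$. Then $A^-(e)=\sum_fA(f)$, where $f$ runs over the edges that are children of $e$. Moreover, $A(e)-A^-(e)\in\{0,1\}$, and it equals $1$ exactly when every child copy of $e$ has a new edge $f$ with $A(f)=A^-(f)$.

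This is the recursion for the messages. Hence $A(e)-A^-(e)=1$ exactly when no child copy warns $e$. The optimum is $\sum_e(A(e)-A^-(e))$, so it counts the edges that are not warned at all or are warned only by their parent copy.

Call $T$ \emph{tight} if all $h$ messages into $T$ equal $1$. An edge $e\in T$ is warned by $T$ alone if and only if $T$ is tight. So the edges warned exactly once are partitioned into tight copies. Each tight copy is the parent of $h-1$ of its $h$ edges, and the formula follows.
\end{proof}

\subsection{Tracking the weak edges}

The incidence graph of $G$ has a giant component, so Lemma~\ref{lem:tree} does not apply directly. We first discard the inside edges that are firmly blocked. The following definitions are made by recursion on $k$, starting from the convention that no edge is $0$-weak.
\begin{itemize}
\item A critical copy $T$ is \emph{$k$-dirty} if one of its crossing edges lies in a copy $T'\ne T$ containing an inside edge that is $k$-weak away from $T'$.
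\item An inside edge $e\in T$ is \emph{$(k+1)$-weak away from $T$} if, not counting $T$, it lies in fewer than $\beta d/2$ critical copies or in at least two $k$-dirty ones.
\item $Y_{k+1}$ is the set of inside edges lying in fewer than $\beta d/2$ critical copies or in at least three $k$-dirty ones.
\end{itemize}
These properties are increasing in $k$, so $Y_k\subset Y_{k+1}$. Note also that
\begin{equation}\label{eq:Yweak}
\text{an edge of $Y_k$ is $k$-weak away from every copy containing it.}
\end{equation}
For $k\ge1$, let $G_k$ consist of $Y_k$ and all crossing edges of $G$.

\begin{lemma}\label{lem:frozen}
An inside edge outside $Y_k$ receives at least two warnings at every time $t\le2k-1$, and all its messages are $0$ up to time $2k$.
\end{lemma}

\begin{proof}
We prove two statements together by induction on $k$.
\begin{enumerate}[(i)]
\item If an inside edge $e$ is not $k$-weak away from $T$, then $\eta_t(e,T)=0$ for $t\le2k$.
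\item A critical copy that is not $k$-dirty warns its inside edge at all times $t\le2k+1$.
\end{enumerate}
Statement (i) holds for $k=0$. Assume (i) for $k$, and let $T$ be as in (ii). Every other copy through a crossing edge $f\in T$ has an inside edge sending it $0$ up to time $2k$, so it does not warn $f$. Hence $\eta_t(f,T)=1$ for $t\le2k+1$, which is (ii). An inside edge that is not $(k+1)$-weak away from $T$ lies in another critical copy that is not $k$-dirty. So (ii) gives (i) for $k+1$.

Finally, an inside edge outside $Y_k$ lies in at least $\beta d/2-2\ge2$ critical copies that are not $(k-1)$-dirty. Apply (ii) to these.
\end{proof}

\begin{lemma}\label{lem:paths}
In the random $H$-tree, the probability that $G_k$ contains a path of length $k$ from the root is at most $2^{-k}$.
\end{lemma}

\begin{proof}
Let $s_k$ be the largest probability, over all labels, that an inside edge is $k$-weak away from its parent copy. The number of critical child copies of an inside edge is Poisson with mean at least $0.9\beta d$. By Chernoff's bound it is less than $\beta d/2$ with probability at most $e^{-\beta d/10}$. The number of $k$-dirty child copies is Poisson with mean at most $h^2d^2s_k$. Thus
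\[
s_{k+1}\le e^{-\beta d/10}+(h^2d^2s_k)^2,
\]
and by induction $s_k\le2e^{-\beta d/10}$ for all $k$.

The expected number of paths of length $k$ from the root is at most $(hd)^k$. Each copy on a path has an inside edge, and each edge lies in at most two copies of the path. So the copies of the path contain at least $k/2$ distinct inside edges.

If the path lies in $G_k$, all these edges are in $Y_k$. Then each of them has, among its child copies off the path, either fewer than $\beta d/2$ critical copies or at least one $(k-1)$-dirty copy. Given the path, these events concern disjoint, independent parts of the tree. Each has probability at most $\sigma=3h^2d^2e^{-\beta d/10}$. The required probability is therefore at most $(hd\sqrt\sigma)^k\le2^{-k}$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:local}
For every $\delta>0$ there is $k$ such that, for all large $n$,
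\[
\big|\E\ex(G_k,H)-X(\alpha)m\big|\le\delta m\qquad\text{and}\qquad \E|Y_{k+1}\setminus Y_k|\le\delta m.
\]
\end{proposition}

\begin{proof}
Put $t=2k-1$. By Lemma~\ref{lem:frozen}, edges outside $G_k$ have $\val_t=0$, and up to time $t$ a copy not contained in $G_k$ warns no edge of $G_k$. So the messages in $G_k$ evolve as if the rest of $G$ were absent. By Lemma~\ref{lem:tree},
\[
\Big|\ex(G_k,H)-\sum_{e\in G}\val_t(e)\Big|
\]
is at most the number of edges of $G_k$ whose component in $G_k$ is not a tree or has a path longer than $2k-2$.

For fixed $k$, the value $\val_t(e)$, the membership of $e$ in $Y_k$ and $Y_{k+1}$, and the existence of a path of length $k$ from $e$ in $G_k$ are all determined by a neighborhood of bounded radius. If that neighborhood is a tree and there is no such path, then $e$ is not among the edges just counted. By Lemmas~\ref{lem:local} and~\ref{lem:paths}, the expected number of counted edges is at most $(2^{-k}+o(1))m$. The first claim now follows from Lemma~\ref{lem:local} and \eqref{eq:val}.

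In the tree, the events $\{\text{root}\in Y_k\}$ increase with $k$, so the probability of $\{\text{root}\in Y_{k+1}\setminus Y_k\}$ tends to $0$. Together with Lemma~\ref{lem:local}, this gives the second claim.
\end{proof}

Take $\alpha=\alpha^*$. Since $\ex(G,H)\ge\ex(G_k,H)$, we get $\E\ex(G,H)\ge(\pi_H(d)-o(1))m$. Inequality \eqref{eq:conc} with $L=1$ gives the lower bound in Theorem~\ref{thm:main}.

\section{Proof of Theorems \ref{thm:tri} and \ref{thm:main}}\label{sec:upper}

Call $F\subset G$ \emph{$\varepsilon$-admissible} for $\Pi$ if it is $H$-free, has at most $\varepsilon m$ inside edges, and every vertex has at least as many $F$-neighbors in each other part as in its own. The next proposition says that firmly blocked inside edges never pay for the crossing edges they displace.

\begin{proposition}\label{prop:rigid}
There is $\varepsilon>0$ such that, for large fixed $d$, w.h.p.\ the following holds. Let $F$ be $\varepsilon$-admissible, let $K\subset F$ be a set of inside edges, and let $D\subset G\setminus F$ be a set of crossing edges. Suppose that each $e\in K$ lies in at least $\beta d/2$ critical copies, and that all but at most two of the critical copies through $e$ are contained in $F\cup D$. Then $|K|\le|D|+o(m)$.
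\end{proposition}

We prove it in Sections~\ref{sec:vertex}--\ref{sec:rigid}. By Chernoff's bound we may assume that all degrees in $G$ lie between $\mu/2$ and $2\mu$.

\subsection{Copies through prescribed vertices}\label{sec:vertex}

\begin{lemma}\label{lem:B}
There is $B=B(H)$ such that w.h.p.\ every vertex $z$ and edge $f\not\ni z$ lie together in at most $B$ copies.
\end{lemma}

\begin{proof}
Let $j>v/c_H$ be an integer with $j\ge2$. If $B$ is large and the claim fails, the sunflower lemma gives $j$ copies whose vertex sets meet pairwise in the same set $W$, where $3\le|W|<v$. By \eqref{eq:strict}, the expected number of such configurations is $O(n^{v-jc_H})=o(1)$.
\end{proof}

\begin{lemma}\label{lem:Z}
For every $\eta>0$ there is $\zeta>0$ such that, for fixed $d\ge1/\eta$, w.h.p.\ the following holds for all $S\subset G$ and all vertex sets $Z$ with $|Z|\le\zeta n$. The number of pairs $(f,T)$, where $f\in S$ and $T$ is a copy containing $f$ and a vertex of $Z\setminus f$, is at most
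\[
\eta d\,(|S|+\mu|Z|)+o(m).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:strict}, the expected number of pairs of copies through a given edge that share a third vertex is $o(1)$. In particular, the number of copies through an edge has bounded second moment. So w.h.p.\ only $o(m)$ copies contain an edge that lies in more than $\log n$ copies, and we may ignore these copies.

Fix $Z$. For a family $\cF$ of copies, let $X_f$ count the members containing $f$ and a vertex of $Z\setminus f$. Let $\Phi_Z(G)$ be the maximum of $\sum_fX_f(X_f-1)$ over families in which each edge lies in at most $\log n$ members. The first sentence of the proof gives
\[
\E\Phi_Z\le m\,(vd|Z|/n)^2+o(m).
\]
Adding an edge changes $\Phi_Z$ by at most $2h\log^2n$. By \eqref{eq:conc} and a union bound over the $2^n$ sets $Z$, w.h.p.\ the same estimate holds for all the $\Phi_Z$ themselves.

For integers $x\ge0$ we have $x\le\eta d+x(x-1)/(\eta d)$. Hence
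\[
\sum_{f\in S}X_f\le\eta d|S|+\frac{\Phi_Z}{\eta d}\le \eta d|S|+\frac{v^2\zeta}{\eta}\,d\mu|Z|+o(m).
\]
Take $\zeta=\eta^2/v^2$.
\end{proof}

\begin{lemma}\label{lem:janson}
For every $\kappa>0$ there is $c>0$ such that, for large fixed $d$, w.h.p.\ the following holds. Let $z$ be a vertex, and let $U\subset N_G(z)$ have at least $\kappa\mu$ vertices in each part. Then there are at least $cd\mu$ critical copies whose inside edge contains $z$ and in which every neighbor of $z$ lies in $U$.
\end{lemma}

\begin{proof}
Choose $\chi:V(H)\to[r]$ with a unique monochromatic edge $uu'$, and with $\chi(u)$ equal to the label of $z$. Condition on the edges at $z$ and fix $U$. Consider injections $V(H)\to V(G)$ that send $u$ to $z$, each $x$ into $V_{\chi(x)}$, and each neighbor of $u$ into $U$. The expected number $\lambda$ of these that are embeddings into $G$ satisfies
\[
\lambda\ge c_1\mu^{\deg u}\,n^{v-1-\deg u}\,p^{h-\deg u}=c_1n^{v-1}p^h=c_2d\mu,
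\]
where $c_1,c_2>0$ depend only on $H$ and $\kappa$.

Condition on one embedding being present. At most $v!$ injections have the same image. Any other injection that shares with it an edge avoiding $z$ shares at least three vertices. Each remaining neighbor of $u$ has at most $2np$ possible images, so by \eqref{eq:strict} these injections contribute $o(1)$ expected embeddings. Janson's inequality \cite[Theorem~2.14]{JLR} now bounds the probability of having at most $\lambda/2$ embeddings by $\exp(-\lambda/(8v!+o(1)))$. For large $d$ this beats the $n2^{2\mu}$ choices of $z$ and $U$. Each copy arises from at most $v!$ embeddings, and the lemma follows.
\end{proof}

\subsection{Expansion of small edge sets}\label{sec:expansion}

We treat two settings at once. In the \emph{global} setting, $\Omega$ is the set of all pairs and $\omega=m$. In the \emph{star} setting, $\Omega$ is the set of pairs containing a vertex $z$ and $\omega=\mu$. For $S\subset\Omega$, a copy is \emph{$S$-linked} if it has at least two edges in $S$ and, in the global setting, these edges form a matching.

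\begin{lemma}\label{lem:union}
For every $\theta>0$ there is $\gamma>0$ such that, for fixed $d$ and $\delta>0$, w.h.p.\ the following holds in both settings and for every $z$. If $S\subset G\cap\Omega$ and $\delta\omega\le|S|\le\gamma\omega$, then there is no family $\cF$ of at least $\theta d|S|$ $S$-linked copies in which each edge outside $S$ lies in at most $|\cF|/(4h|S|)$ members.
\end{lemma}

\begin{proof}
Fix $S\subset\Omega$ of size $s\le\omega$ and condition on $S\subset G$. Up to a factor depending only on $H$, the expected number of $S$-linked copies with exactly $j\ge2$ edges in $S$ is at most $s^jn^{v-2j}p^{h-j}$ in the global setting and $s^jn^{v-1-j}p^{h-j}$ in the star setting. Both are at most a constant times $ds(s/\omega)^{j-1}$. So the expected number of $S$-linked copies is at most $Cds^2/\omega$, where $C=C(H)$.

Consider sequences of $2s$ $S$-linked copies that are pairwise edge-disjoint outside $S$. Their expected number is at most $(Cds^2/\omega)^{2s}$. If $\cF$ exists, we can choose such a sequence greedily from $\cF$. Each choice excludes at most $|\cF|/(4s)$ members, so there are at least $(\theta ds/2)^{2s}$ sequences. By Markov's inequality, the probability that some $S$ of size $s$ fails is at most
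\[
\binom{|\Omega|}{s}p^s\Big(\frac{2Cs}{\theta\omega}\Big)^{2s}\le\Big(\frac{4eC^2s}{\theta^2\omega}\Big)^s\le2^{-s},
\]
provided that $\gamma$ is small. Sum over $s\ge\delta\omega$ and over $z$.
\end{proof}

The overlap condition in Lemma~\ref{lem:union} can always be arranged by enlarging $S$ by a constant factor.

\begin{lemma}\label{lem:closure}
There is $R=R(H)$ with the following property. Let $\cF$ be a family of copies and let $S_0$ be a set of $s\ge1$ edges. Then there are $S\supset S_0$ and $\cF'\subset\cF$ with $|S|\le Rs$ and $|\cF'|\ge|\cF|/2$ such that
\begin{enumerate}[(i)]
\item each edge of $S\setminus S_0$ lies in more than $|\cF|/(Rs)$ members of $\cF$;
\item each edge outside $S$ lies in at most $|\cF|/(16h|S|)$ members of $\cF'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=32h^2$ and $R=2hL^{2h}$. For $j\ge1$, let $S_j$ consist of $S_0$ and the edges lying in more than $|\cF|/(L^js)$ members of $\cF$. Then $|S_j|\le2hL^js$. A copy meets at most $h$ of the $2h$ disjoint sets $S_{j+1}\setminus S_j$ with $1\le j\le2h$. So for some such $j$, at least half of the members of $\cF$ avoid $S_{j+1}\setminus S_j$. Let $\cF'$ consist of these, and let $S=S_j$. Then (i) is clear, and (ii) holds because $|\cF|/(L^{j+1}s)\le2h|\cF|/(L|S|)$.
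\end{proof}

\begin{lemma}\label{lem:star}
For every $\eta>0$ there is $\gamma>0$ such that, for large fixed $d$, w.h.p.\ the following holds. If $S_0\subset G$ is a set of at most $\gamma\mu$ edges at one vertex, then at most $\eta d|S_0|+o(\mu)$ copies contain two edges of $S_0$.
\end{lemma}

\begin{proof}
Small sets can be enlarged, so it suffices to prove the bound $\eta d|S_0|$ when $|S_0|\ge\delta\mu$, for each fixed $\delta>0$. Let $z$ be the common vertex and let $\cF$ be the family of copies in question. Suppose that $|\cF|>\eta d|S_0|$, and apply Lemma~\ref{lem:closure}.

Each edge of $S\setminus S_0$ lies in more than $\eta d/R$ copies through $z$. For $d\ge RB/\eta$, Lemma~\ref{lem:B} shows that all these edges contain $z$. Now $\cF'$ is a family of at least $(\eta/2R)d|S|$ $S$-linked copies in the star setting, and $|S|\le R\gamma\mu$. For small $\gamma$ this contradicts Lemma~\ref{lem:union}.
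\end{proof}

\begin{lemma}\label{lem:expand}
For every $c>0$ there are $\kappa,\varepsilon>0$ such that, for large fixed $d$ and every fixed $\delta>0$, w.h.p.\ there are no disjoint $K,D\subset G$ with the following properties:
\begin{enumerate}[(i)]
\item $\delta m\le|K|\le\varepsilon m$, $|D|\le2|K|$, and $K$ has maximum degree at most $\kappa\mu$;
\item each $e\in K$ lies in at least $cd$ copies that meet $D$ and contain no other edge of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $K$ and $D$ exist. Form $\cF$ by choosing $\lceil cd\rceil$ copies as in (ii) for each $e\in K$, so that $|\cF|\ge cd|K|$. Apply Lemma~\ref{lem:closure} with $S_0=K\cup D$, obtaining $\cF'$ and $S$ with $|S|\le3R|K|$.

Let $\gamma$ be given by Lemma~\ref{lem:star} for $\eta=c/(120R)$. Let $Z$ be the set of vertices of degree more than $\gamma\mu$ in $S$. Then $\mu|Z|\le6R|K|/\gamma$. A member of $\cF$ with two adjacent edges in $S$ is of one of three kinds.
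\begin{itemize}
\item It has two edges of $S$ meeting outside $Z$. By Lemma~\ref{lem:star}, there are at most $2\eta d|S|+o(m)\le|\cF|/20+o(m)$ such members.
\item Its edge in $K$ meets $Z$. At most $\kappa\mu|Z|$ edges of $K$ meet $Z$. With $\kappa=\gamma/(120R)$, this accounts for at most $|\cF|/20$ members.
\item It has a vertex of $Z$ outside its edge in $K$. Apply Lemma~\ref{lem:Z} to $K$ and $Z$ with parameter $c/(20+120R/\gamma)$. This is allowed for small $\varepsilon$, since $|Z|\le3R\varepsilon n/\gamma$. It bounds the number of such members by $|\cF|/20+o(m)$.
\end{itemize}
Deleting all these from $\cF'$ leaves a family $\cF''$ with
\[
|\cF''|\ge\frac{|\cF|}4\ge\frac{c}{12R}\,d|S|.
\]
Its members are $S$-linked in the global setting, and each edge outside $S$ lies in at most $|\cF''|/(4h|S|)$ of them. Since $\delta m\le|S|\le3R\varepsilon m$, this contradicts Lemma~\ref{lem:union} for small $\varepsilon$.
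\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}\label{sec:rigid}

Take $\kappa$ and $\varepsilon_1$ from Lemma~\ref{lem:expand} with parameter $\beta/4$. Take $c$ from Lemma~\ref{lem:janson} for this $\kappa$, and $\zeta$ from Lemma~\ref{lem:Z} for $\eta=c/100$. Let $\varepsilon=\min\{\varepsilon_1,\kappa\zeta\}$. Fix $\delta>0$, and suppose that $F,K,D$ satisfy the hypotheses and $|K|>|D|+\delta m$.

Let $Z$ be the set of vertices of degree more than $\kappa\mu$ in $K$. Then $|Z|\le2\varepsilon m/(\kappa\mu)\le\zeta n$. For $z\in Z$, let $U$ consist of the $K$-neighbors of $z$ and its $F$-neighbors in the other parts. By admissibility, $U$ has at least $\kappa\mu$ vertices in every part. Lemma~\ref{lem:janson} gives $cd\mu$ critical copies whose inside edge is an edge of $K$ at $z$, and whose edges at $z$ all lie in $F$.

At most $4\mu\le cd\mu/2$ of these copies are not contained in $F\cup D$. Since $F$ is $H$-free, each of the others has an edge of $D$ avoiding $z$. A copy arises in this way from at most two vertices $z$. Therefore Lemma~\ref{lem:Z}, applied to $D$ and $Z$, gives
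\[
\frac{c}{4}\,d\mu|Z|\le\frac{c}{100}\,d\,(|D|+\mu|Z|)+o(m),
\]
and so $\mu|Z|\le|D|/24+o(m)$.

Let $K'$ consist of the edges of $K$ avoiding $Z$. Then $|K'|\ge|K|-2\mu|Z|\ge|K|/2$. In particular, $\delta m/2\le|K'|\le\varepsilon_1m$ and $|D|\le2|K'|$, and $K'$ has maximum degree at most $\kappa\mu$. Each edge of $K'$ lies in at least $\beta d/2-2\ge\beta d/4$ critical copies contained in $F\cup D$. These copies all meet $D$ and have no other inside edge. This contradicts Lemma~\ref{lem:expand}. \qed

\subsection{Completing the proofs}\label{sec:proof}

We use the following form of the sparse stability theorem.

\begin{theorem}[Conlon and Gowers~\cite{CG}]\label{thm:stab}
Let $H$ be strictly $2$-balanced with $\chi(H)=r+1\ge3$, and let $\varepsilon>0$. There is $C$ such that if $p\ge Cn^{-1/m_2}$, then w.h.p.\ every $H$-free subgraph of $G=G(n,p)$ with at least $(1-1/r)|G|$ edges can be made $r$-partite by deleting at most $\varepsilon\binom n2p$ edges.
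\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the upper bound remains. Take $\varepsilon$ from Proposition~\ref{prop:rigid}, decreased if necessary so that $\varepsilon<\varepsilon_0^2$. Let $M(G,\Pi)$ be the largest size of an $\varepsilon$-admissible subgraph of $G$. We first show that
\begin{equation}\label{eq:EM}
\E M(G,\Pi)\le(\pi_H(d)+o(1))m
\end{equation}
uniformly over balanced $\Pi$. By passing to a subsequence, we may assume that the proportions converge to some $\alpha$.

Fix $k$ and let $F$ be $\varepsilon$-admissible. Let $K$ be the set of inside edges of $F$ not in $Y_{k+1}$. Let $D$ be the set of crossing edges of $G\setminus F$ that share no copy with an edge of $Y_k$. We claim that
\[
F'=(F\cap G_k)\cup D
\]
is $H$-free. Indeed, a copy in $F'$ would contain an edge of $D$, because $F$ is $H$-free. It would also contain an inside edge, which would lie in $Y_k$. This contradicts the definition of $D$. As $F'\subset G_k$, we obtain
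\begin{equation}\label{eq:reset}
|F|\le\ex(G_k,H)+|Y_{k+1}\setminus Y_k|+|K|-|D|.
\end{equation}

Each $e\in K$ lies in at least $\beta d/2$ critical copies, at most two of which are $k$-dirty. Let $T$ be one that is not. Its inside edge is not in $Y_k$, and by \eqref{eq:Yweak} no other copy through one of its crossing edges meets $Y_k$. Hence $T\subset F\cup D$. Proposition~\ref{prop:rigid} now shows that w.h.p.\ $|K|-|D|\le o(m)$ for every such $F$. On the exceptional event we use $M(G,\Pi)\le|G|$, which contributes $o(m)$ to the expectation. Thus \eqref{eq:reset}, Proposition~\ref{prop:local} and Lemma~\ref{lem:calc} give \eqref{eq:EM}.

Adding an edge changes $M(G,\Pi)$ by at most $3$. To see this, note that after an edge is deleted from an admissible graph, admissibility is restored by deleting at most one inside edge at each of its ends. There are at most $r^n$ partitions and $m/n\to\infty$. So by \eqref{eq:conc}, w.h.p.
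\[
M(G,\Pi)\le(\pi_H(d)+o(1))m\qquad\text{for all balanced }\Pi.
\]
By the same union bound, w.h.p.\ every partition has $(1-\sum_i\alpha_i^2+o(1))m$ crossing edges in $G$, where $\alpha$ denotes its proportions.

Finally, let $F$ be a maximum $H$-free subgraph of $G$, and choose $\Pi$ to minimize the number of inside edges of $F$. A random partition shows that $|F|\ge(1-1/r)|G|$. So by Theorem~\ref{thm:stab}, if $d$ is large then w.h.p.\ $F$ has at most $\varepsilon m$ inside edges. Moving one vertex cannot improve $\Pi$, so $F$ is $\varepsilon$-admissible. Counting crossing edges gives $\sum_i(\alpha_i-1/r)^2\le\varepsilon+o(1)$, so $\Pi$ is balanced. Hence $|F|\le M(G,\Pi)\le(\pi_H(d)+o(1))m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
For $H=K_3$ we have $d=np^2$ and $P(a,b)=(a^3+3ab^2)/4$, so $\varphi=1-\pi_{K_3}$. We may assume that $4m^2/n^3$ tends to a limit in $[d_0,\infty]$.

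If the limit $d$ is finite, then $G(n,m)$ and $G(n,\sqrt{d/n})$ can be coupled so that w.h.p.\ they differ in $o(m)$ edges. Since $\varphi$ is continuous, Theorem~\ref{thm:main} applies. If the limit is infinite, then $\varphi\to1/2$, and the claim is the theorem of Frankl and R\"odl. The continuity and the expansion of $\varphi$ are verified in the Appendix.
\end{proof}

\section{Concluding remarks}

Bennett, Cushman and Dudek~\cite{BCD} conjectured that w.h.p.\ $\tau\le(3/2+o(1))\nu$ in $G(n,m)$ for every $m$. We do not prove this conjecture. Theorem~\ref{thm:tri} turns it, for fixed $d\ge d_0$, into an exact statement about packings: it holds if and only if some triangle packing misses at most a $1-2\varphi(d)+o(1)$ fraction of the edges. Since $\nu\le m/3$, the theorem also shows that w.h.p.\ $\tau/\nu\ge3\varphi(d)-o(1)$, and $3\varphi(d)$ approaches $3/2$ exponentially fast.

We have made no attempt to estimate $d_0$, and intermediate values of $d$ remain open. At the other end, for $d<1/(h-1)$ the random $H$-tree is almost surely finite. Lemmas~\ref{lem:local} and~\ref{lem:tree} then give the limiting density $q+\frac{h-1}hdq^h$, where $q=e^{-dq^{h-1}}$. This is the formula of Theorem~\ref{thm:main} at the solution $a=b=q$.

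For triangles and $d<1/e$, comparing this value with a result of Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS} shows that $\tau(G(n,p))$ is asymptotic to minus the logarithm of the probability that $G(n,p)$ is triangle-free. That probability has recently been described for all $d$ by Kwan and Pham~\cite{KwP} and in~\cite{JPPS2}. We expect the following relation between the two problems.

\begin{conjecture}
For every fixed $d=np^2>0$, w.h.p.
\[
\tau(G(n,p))\ge-(1+o(1))\log\P\big(G(n,p)\text{ is triangle-free}\big),
\]
and asymptotic equality holds for all sufficiently large $d$.
\end{conjecture}

\appendix
\section{Calculations}

Here implicit constants depend only on $H$, and $d$ is large.

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
The functions $\beta_i$ are polynomials in $\alpha$, and $\beta_i(\alpha^*)=\beta$. Choose $\varepsilon_0$ so that $\operatorname{Re}\beta_i(\alpha)\ge0.9\beta$ for all complex $\alpha$ with $\sum_i\alpha_i=1$ and $|\alpha_i-1/r|\le2\varepsilon_0$. For such $\alpha$, consider the polydisc centered at $q^{(0)}$ given by
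\[
|q_{ii}|\le e^{-\beta d/2},\qquad |q_{ij}-1|\le e^{-\beta d/4}\quad(i\ne j).
\]
On this polydisc,
\[
\Lambda_{ii}=d\beta_i(\alpha)+O(de^{-\beta d/4}),\qquad \Lambda_{ij}=O(de^{-\beta d/2})\quad(i\ne j).
\]
The second estimate holds because every extension of a crossing edge has an inside edge.

Rescale so that the polydisc has unit radii. The map \eqref{eq:iter} is holomorphic and sends it into the concentric polydisc of radius $O(de^{-\beta d/4})$. By Cauchy's estimates, the map is a contraction on the polydisc of radius $1/2$. So the iteration converges uniformly. Its limit is holomorphic in $\alpha$ and continuous in $d$.

The same estimates give
\[
X(\alpha)=1-\sum_i\alpha_i^2+E(\alpha),\qquad |E(\alpha)|=O(de^{-\beta d/4}).
\]
By Cauchy's estimates, the second derivatives of $E$ along the hyperplane $\sum_i\alpha_i=1$ are also $O(de^{-\beta d/4})$ at real points with $|\alpha_i-1/r|\le\varepsilon_0$. Thus $X$ is concave on this set. It is invariant under permutations of the coordinates, so its maximum is at $\alpha^*$. There $\sum_{i,j}r^{-2}q_{ij}\Lambda_{ij}=dP(a,b)$, which gives $X(\alpha^*)=\pi_H(d)$.
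\end{proof}

It remains to verify the two expansions. From \eqref{eq:fp} we get $1-b=O(da)$ and $\log(1/a)=\beta d+O(d^2a)$. Since $a\le e^{-\beta d/2}$, it follows that $a=e^{-\beta d}+O(d^2e^{-2\beta d})$. As $P$ is homogeneous of degree $h$, \eqref{eq:fp} also gives
\[
\pi_H(d)=\frac1r(a-a\log a)+\frac{r-1}r(b-b\log b)-\frac dhP(a,b).
\]
Here $b-b\log b=1+O(d^2a^2)$ and $\frac dhP(a,b)=\beta da/r+O(d^2a^2)$. Hence $\pi_H(d)=1-1/r+a/r+O(d^2a^2)$, as claimed in Theorem~\ref{thm:main}.

For triangles, $b=1-da+\frac32d^2a^2+O(d^3a^3)$ and $a=e^{-d/2}+d^2e^{-d}+O(d^4e^{-3d/2})$. Therefore
\[
\varphi(d)=\frac12-\frac a2+\frac{d^2a^2}4+O(d^3a^3)=\frac12-\frac{e^{-d/2}}2-\frac{d^2e^{-d}}4+O(d^4e^{-3d/2}).
\]

\end{document}
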